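# Universality of critical scaling at the weak-disorder end of the three-dimensional mobility edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the finite-size scaling data of the weakly disordered three-dimensional Anderson model near its band edge depend neither on the distribution of the disorder nor on its strength. Individual eigenvalues and wave functions of different models agree up to a power of the disorder, in samples that exceed the mean free path by a power of the inverse disorder. The exponent $\nu$ and the multifractal dimensions $d_q$ measured in this regime are therefore universal whenever they exist. The proof uses no scaling hypothesis.

---

Scaling theory [1] predicts that the critical parameters of the metal-insulator transition are insensitive to the microscopic model. Brndiar and Markoš [2] tested this numerically, using inverse participation ratios (IPR) at four points of the phase diagram. Three points gave compatible values of $\nu$ and $d_q$. The fourth, in the band tail, was dominated by finite-size effects. Calculations at the band center [3–5] now give $\nu\approx1.57$–$1.59$ and accurate multifractal spectra. All of this evidence is numerical and concerns a few distributions.

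Rigorous results exist on both sides of the transition. For a class of bounded potentials of small strength $W$, Elgart [6] proved localization up to a distance $W^{4-\eta}$ from the shifted band edge. Extended states were established recently [7]. Yang and Yin [8] proved distribution-independent level statistics inside the free band, in boxes of size polynomial in $1/W$. None of these results reaches the mobility edge.

Universal behavior near the band edge was predicted in Ref. [9]. In two dimensions, an invariance principle for the spectrum is known at fixed rescaled volume [10]. In three dimensions, the white-noise operator has been constructed [11], and a lattice limit is known for a related parabolic equation [12]. A critical exponent, however, describes the behavior as the rescaled volume diverges.

In this paper we prove universality for rescaled volumes that diverge as a power of $1/W$, with enough accuracy to resolve single eigenstates. To our knowledge, this is the first proof of universality for the quantities from which $\nu$ and $d_q$ are extracted in the three-dimensional Anderson model.

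The Hamiltonian on the periodic cubic lattice of side $L$ is
$$H=-\Delta+W\omega. \tag{1}$$
The $\omega_r$ are independent with a common law $\mu$, of mean zero and variance one, with all moments finite. Box, Gaussian and binary disorder are included. The model of Ref. [2] is $6-H$ with $\omega\to-\omega$, so the band tail studied there is our lower edge. Put $k_3=\mathbb E\omega^3$, $k_4=\mathbb E\omega^4-3$ and
$$E_0=-gW^2+k_3g^2W^3-k_4g^3W^4-\frac{W^4}{8\pi^2}\ln\frac1W, \tag{2}$$
where $g=(-\Delta)^{-1}(0,0)\approx0.2527$ on $\mathbb Z^3$.

Let $E_1\le E_2\le\dots$ be the eigenvalues and $\Phi_k$ the real normalized eigenvectors. We use the reduced variables
$$\varepsilon=W^2,\qquad N=\varepsilon L,\qquad e_k=\frac{E_k-E_0}{W^4},\qquad \psi_k(x)=\varepsilon^{-3/2}\Phi_k(x/\varepsilon).$$
Each $\psi_k$ is extended to the torus $\mathbb T$ of side $N$ as a function constant on lattice cells. The mean free path is of order $W^{-2}$, so the Ioffe–Regel criterion places the mobility edge at $e=O(1)$. This heuristic motivates the units and is not used in the proofs.

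**Theorem 1.** *Let $\alpha=10^{-4}$ and $\theta_0=10^{-6}$. Take two systems $(\mu,W,L)$ and $(\mu',W',L')$ with $W'\le W\le W_0(\mu,\mu')$ and the same $N\in[1,W^{-\theta_0}]$. Their potentials can be coupled so that, with probability at least $1-W^\alpha$,*
$$|e_k-e_k'|+\min_\pm\|\psi_k\pm\psi_k'\|_\infty\le W^\alpha \tag{3}$$
*for all $k$ with $\min(e_k,e_k')\le W^{-\theta_0}$.*

The IPR is $I_q(k)=\sum_r|\Phi_k(r)|^{2q}$. Its reduced form is $\hat I_q(k)=W^{-6(q-1)}I_q(k)=\int_{\mathbb T}|\psi_k|^{2q}$. For an interval $J$, let $\mathcal N(J)$ be the mean number of $e_k$ in $J$, and set
$$Y_q(J)=\frac1{\mathcal N}\,\mathbb E\sum_{e_k\in J}\ln\hat I_q(k),\qquad Z_q(J)=\ln\Big[\frac1{\mathcal N}\,\mathbb E\sum_{e_k\in J}\hat I_q(k)\Big].$$
Up to a constant independent of $L$ and $J$, $Y_q$ is the scaling variable of Ref. [2]. The variable $Z_q$ gives the ensemble-averaged dimensions.

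**Theorem 2.** *There are functions $\mathcal N^*,Y_q^*,Z_q^*$ of $(J,N)$, independent of $\mu$ and $W$, with the following property. For each $q>1$ there is $\theta_q\in(0,\theta_0]$ such that*
$$|\mathcal N-\mathcal N^*|+|Y_q-Y_q^*|+|Z_q-Z_q^*|\le W^\alpha \tag{4}$$
*whenever $W\le W_0(\mu,q)$, $1\le N\le W^{-\theta_q}$, $J\subset[-W^{-\theta_q},W^{-\theta_q}]$ and $\max(\mathcal N,\mathcal N^*)\ge1$.*

Critical parameters are read from the law $Y_q\simeq Y_q^c-(q-1)d_q\ln N+A(e-e_c)N^{1/\nu}$. Accordingly, let $J_\pm$ be the intervals of length $N^{-2}$ immediately above and below an energy $e$, and define
$$d_q^{\rm eff}=-\frac{Y_q(J_+)}{(q-1)\ln N},\qquad \frac1{\nu^{\rm eff}}=2+\frac{\ln|Y_q(J_+)-Y_q(J_-)|}{\ln N}. \tag{5}$$
At $e=e_c$, for $\nu>1/2$, these are the finite-size estimates of $d_q$ and $1/\nu$. A star denotes the same expressions formed from $Y_q^*$.

**Corollary.** *Fix $\mu$ and $q>1$. Let $W\to0$ and $N\to\infty$ with $N\le W^{-\theta_q}$, $e$ bounded and $\mathcal N(J_\pm)\ge1$. Then $d_q^{\rm eff}-d_q^{{\rm eff}*}\to0$. If one of $1/\nu^{\rm eff}$ and $1/\nu^{{\rm eff}*}$ has a nonnegative limit, the other has the same limit. The same holds with $Z_q$ in place of $Y_q$.*

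The first claim is immediate from (4). For the second, the difference in (5) is eventually larger than $N^{-3}\ge W^{3\theta_q}$, while its error is at most $2W^\alpha$.

Thus, if the starred estimates converge to $\nu$ and $d_q$ at some $e_c$, every distribution shows these same exponents at the energy $E_0+e_cW^4$, for $W^{-2}\ll L\le W^{-2-\theta_q}$.

We now prove the theorems. We first compare resolvents far below the spectrum, and then pass to single eigenstates with a level-spacing estimate.

In reduced units the lattice is $\varepsilon\mathbb Z^3/N\mathbb Z^3$, and $L^p$ norms carry the weight $\varepsilon^3$. The Hamiltonian becomes
$$\mathcal H=-\Delta+V+C_\varepsilon,\qquad V=\varepsilon^{-3/2}\omega,\qquad C_\varepsilon=-E_0/\varepsilon^2 .$$
Here $-\Delta=\nabla^*\nabla$ and $\nabla_i=(\tau_i-1)/\varepsilon$, where $\tau_i$ is the shift by one site in direction $i$. The shift by a vector $y$ is $\tau_y$. Throughout, $1\le N\le1/\varepsilon$ and $\varepsilon$ is small.

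We write $X\prec a$ if $(\mathbb E|X|^p)^{1/p}\le C_{p,\eta}\,\varepsilon^{-\eta}a$ for all $p$ and all $\eta>0$. Constants may depend on $\mu$, on fixed exponents and on the order of an expansion. The relation $\prec$ respects products, and maxima over polynomially many variables. It implies that $|X|\le\varepsilon^{-\eta}a$ *with overwhelming probability*, that is, outside an event of probability smaller than every power of $\varepsilon$.

We use two probabilistic results.

(i) Let $X$ be a function of independent random elements, and let $X^i$ be its value after the $i$th element is resampled. For $p\ge2$ [13],
$$\mathbb E|X-\mathbb EX|^p\le C_p\,\mathbb E\Big[\sum_i(X-X^i)^2\Big]^{p/2}. \tag{6}$$

(ii) Under the quantile coupling, $n^{-1/2}(\omega_1+\dots+\omega_n)$ differs from a standard normal variable by at most $C_{p,\mu}n^{-1/2}$ in $L^p$, for every $p$ [14].

Introduce a mass $m\in[1,1/\varepsilon]$ and the operators
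$$Df=(\nabla f,mf),\qquad R=(D^*D)^{-1}=(-\Delta+m^2)^{-1},\qquad P=DRD^*.$$
The lattice heat kernel obeys the standard bound
$$\|\nabla^ke^{t\Delta}\|_{p\to p'}\le C(t+\varepsilon^2)^{-k/2}\big[1+t^{-\frac32(1/p-1/p')}\big],\qquad k\le2,\quad p\le p'.$$
For $k\le1$, applying $\tau_y-1$ gains a factor $\min(1,|y|/\sqrt t)$. Integration against $e^{-m^2t}\,dt$ gives, for lattice vectors $y$,
$$\begin{gathered}\|P\|_{4\to4}\le C\ln(1/\varepsilon),\qquad \|DR\|_{2\to4}+\|RD^*\|_{4\to\infty}\le Cm^{-1/4},\\ \|(\tau_y-1)DR\|_{2\to4}+\|(\tau_y-1)RD^*\|_{4\to\infty}\le C|y|^{1/4}.\end{gathered} \tag{7}$$
We measure regularity by the submultiplicative norm
$$\|f\|_{\mathcal C}=\|f\|_\infty+\max_{y\ne0}\,(m|y|)^{-1/4}\|(\tau_y-1)f\|_\infty .$$

Consider the following formal power series in $s$:
$$\sigma=m^2+\sum_{j\ge1}c_js^j,\quad A=-\Delta+sV+\sigma,\quad G=A^{-1}=\sum_jG_js^j,\quad u=m^2G1=\sum_ju_js^j.$$
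Then $u_0=1$. We choose the numbers $c_j$ recursively:
$$c_j=-\mathbb E[Vu_{j-1}],\qquad u_j=-R\Big(Vu_{j-1}+\sum_{i=1}^jc_iu_{j-i}\Big). \tag{8}$$
By translation invariance, $\mathbb Eu_j=0$ for $j\ge1$.

The series $u$ is a formal landscape function [15]. Since $Au=m^2$, direct computation gives the operator identity
$$uAu=D^*(1+b)D,\qquad b=\operatorname{diag}(u\,\tau_1u-1,\ u\,\tau_2u-1,\ u\,\tau_3u-1,\ u-1).$$
Using $D^*P=D^*$, we get $G=uRD^*(1+bP)^{-1}DRu$. The series $b$ has no constant term, so $G_j$ is a finite sum of terms
$$\pm\,u_{i_0}RD^*(b_{i_1}P)\cdots(b_{i_l}P)DR\,u_{i_{l+1}},\qquad i_0+\dots+i_{l+1}=j. \tag{9}$$
The rough potential $V$ no longer appears in this formula.

If the potential is resampled on a set $Q$, the resolvent identity gives
$$u_{j+1}-u_{j+1}^Q=-\sum_{i+k=j}G_i\big[(V-V^Q)u_k^Q\big]. \tag{10}$$
Equations (6), (9) and (10) close an induction on $j$. This strategy follows the spectral-gap approach to renormalization [16].

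**Lemma 1.** *For each $j$, uniformly in $m$ and in lattice vectors $y$,*
$$\|u_j\|_{\mathcal C}\prec m^{-j/2},\qquad\|G_j\|_{2\to\mathcal C}\prec m^{-(j+1)/2},\qquad\|G_j(\tau_y-1)\|_{2\to\infty}\prec|y|^{1/4}.$$

*Proof.* Suppose that the first bound holds up to order $j$. Then $\|b_i\|_{\mathcal C}\prec m^{-i/2}$ for $i\le j$. We read (9) as a map $L^2\to L^4\to\mathcal C$, and (7) gives the second bound. The third follows in the same way from
$$u_i(\tau_y-1)=(\tau_y-1)\tilde u_i+(\tilde u_i-u_i),\qquad\tilde u_i=\tau_{-y}u_i .$$

Let $\phi$ be either $f\mapsto f(x)$ or $f\mapsto(m|y|)^{-1/4}[f(x+y)-f(x)]$. The single-site functions $\varepsilon^{-3/2}1_v$ form an orthonormal basis, so
$$\sum_v|\phi(G_i\,\varepsilon^{-3/2}1_v)|^2\le\|G_i\|_{2\to\mathcal C}^2 .$$
Apply (6) to the centered variable $\phi(u_{j+1})$, using (10) with $Q=\{v\}$. This yields
$$\phi(u_{j+1})\prec\sum_{i+k=j}m^{-(i+1)/2}m^{-k/2}\prec m^{-(j+1)/2}.$$
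Taking the maximum over $\phi$ completes the induction. ∎

The next lemma identifies the energy shift (2).

**Lemma 2.** *Fix $\gamma>0$ and $n\ge4$, and let $\varepsilon^{-\gamma}\le m\le\varepsilon^{-1/3}$. Put $z=m^2+\sum_{j\le n}c_j-C_\varepsilon$. With an absolute constant $C_0$,*
$$z-\Big(m^2-\frac m{4\pi}-\frac{\ln m}{16\pi^2}+C_0\Big)\prec m^{-1/2}.$$

*Proof.* Let a dot denote the derivative with respect to $m^2$. From $Au=m^2$ we get $A\dot u+\dot\sigma u=1$. Take the scalar product with $u$ and average over the disorder. The first term vanishes, because $\langle u,A\dot u\rangle=m^2\langle1,\dot u\rangle$ and $\mathbb E\dot u=0$. Hence
$$\dot\sigma=1/\mathbb E[u^2],$$
and Lemma 1 gives $\dot c_j\prec m^{-j/2}$. Equation (8) also gives
$$c_j\prec\varepsilon^{-3/2}m^{-(j-1)/2}. \tag{11}$$
At $m=1/\varepsilon$ this reads $c_j\prec m^{2-j/2}$. Integrating $\dot c_j$ down from that mass, we find $c_j\prec m^{2-j/2}\le m^{-1/2}$ for $j\ge5$.

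The first four coefficients follow from (8). With $R(x)$ the kernel of $R$,
$$c_1=0,\quad c_2=R(0),\quad c_3=-k_3\varepsilon^{3/2}R(0)^2,\quad c_4=\varepsilon^3\sum_xR(x)^3+k_4\varepsilon^3R(0)^3 .$$
In $c_4$, the two noncrossing pairings cancel against the terms containing $c_2$.

Let $r_a$ be the kernel of $(-\Delta+a^2)^{-1}$ on $\mathbb Z^3$. Up to periodic images, which contribute $O(\varepsilon^{-C}e^{-cm})$, we have $R(x)=\varepsilon^{-1}r_{\varepsilon m}(x/\varepsilon)$. The local limit theorem [17] gives the standard estimates, uniform in $a\in[0,1]$,
$$r_a(0)=g-\frac a{4\pi}+O(a^2),\qquad 0\le r_0-r_a\le Ca,\qquad r_a(x)=\frac{e^{-a|x|}}{4\pi|x|}+O(|x|^{-2}).$$
Replace $r_a$ by $r_0$ for $|x|\le a^{-1/2}$, and use the last formula for larger $|x|$. Both errors in $\sum_x r_a^3$ are $O(a^{1/2})$, so
$$\sum_xr_a(x)^3=\frac{\ln(1/a)}{16\pi^2}+C_0+O(a^{1/2}).$$
Therefore $c_2+c_3+c_4-C_\varepsilon$ equals $-m/4\pi-(\ln m)/16\pi^2+C_0$, with an error $O(\varepsilon m^2+\varepsilon^{1/2}m)=O(m^{-1/2})$. ∎

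**Lemma 3.** *In the setting of Lemma 2, take $n\ge20/\gamma$. With overwhelming probability $\mathcal H+z>0$, and $\mathcal G=(\mathcal H+z)^{-1}$ satisfies, for any fixed $\eta>0$,*
$$\|\mathcal G\|_{2\to\mathcal C}\le1,\qquad\Big\|\mathcal G-\sum_{j\le7}G_j\Big\|_{2\to\infty}\le\varepsilon^{-\eta}m^{-9/2}.$$

*Proof.* For real $s\in[0,1]$, let $A_n(s)$ be $A$ truncated at order $n$. Then $A_n(s)\sum_{j\le n}s^jG_j=1+\mathcal E(s)$, where
$$\mathcal E(s)=s^{n+1}VG_n+\sum_{i,j\le n,\ i+j>n}s^{i+j}c_iG_j .$$
Lemma 1, Eq. (11) and $\|f\|_2\le N^{3/2}\|f\|_\infty$ give
$$\sup_s\|\mathcal E(s)\|_{2\to2}\prec\varepsilon^{-3}m^{-n/2}\le\varepsilon^7 .$$
So, with overwhelming probability, $A_n(s)$ is invertible for all $s\in[0,1]$. It is positive at $s=0$, hence also at $s=1$, where it equals $\mathcal H+z$. Both bounds follow from Lemma 1 and $\mathcal G=\sum_{j\le n}G_j\,(1+\mathcal E(1))^{-1}$. ∎

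Next we compare two systems on the same torus, with spacings $\varepsilon$ and $\varepsilon'\in[\varepsilon/2,\varepsilon]$. A lattice operator acts on functions on $\mathbb T$ by first averaging them over cells. This preserves the $L^p$ bounds above.

Write $\operatorname{osc}_hf=\sup_{|y|\le h}\|(\tau_y-1)f\|_\infty$. Averaging over a cube of diameter $h\le1$ gives
$$\|f\|_\infty\le\operatorname{osc}_hf+Ch^{-3/2}\|f\|_2. \tag{12}$$
For a cellwise constant $f$ and any real $y$, the number $\|(\tau_y-1)f\|_2^2$ is a convex combination of its values at the lattice vectors adjacent to $y$. Our regularity bounds therefore extend to real shifts on scales $h\ge\varepsilon$.

**Lemma 4.** *Let $m=\varepsilon^{-1/400}$ in both systems. The potentials can be coupled so that, for each $j$,*
$$\|u_j-u_j'\|_\infty+\|G_j-G_j'\|_{2\to\infty}\prec\varepsilon^{1/70}.$$

*Proof.* Divide $\mathbb T$ into equal cubes $Q$ of side $\rho\asymp\varepsilon^{19/20}$. Let $\hat Q$ be the union of the cells whose sites lie in $Q$. Its volume is $\rho^3[1+O(\varepsilon^{1/20})]$, and so is that of $\hat Q'$.

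Couple $S_Q=\int_{\hat Q}V$ and $S_Q'=\int_{\hat Q'}V'$ through their quantiles, independently for different $Q$. Then draw the site variables from their conditional laws given these sums. By (ii),
$$S_Q,\ S_Q'\prec\rho^{3/2},\qquad S_Q-S_Q'\prec\rho^{3/2}\varepsilon^{1/20}. \tag{13}$$
Assume inductively that $\|u_i-u_i'\|_\infty\prec\varepsilon^{1/70}$ for $i\le j$. This is trivial for $j=0$.

*Step 1: the operators $G_i$, $i\le j$.* Define $\tilde G_i$ by (9), with unprimed multipliers $u,b$ and primed operators $RD^*,P,DR$. The hypothesis and Lemma 1 give $\|b_i-b_i'\|_\infty\prec\varepsilon^{1/70}$. By (7),
$$\|\tilde G_i-G_i'\|_{2\to\infty}\prec\varepsilon^{1/70}.$$

To compare $\tilde G_i$ with $G_i$, let $\Pi$ project onto wave numbers $|k|\le\varepsilon^{-1/2}$. Let $T$ be one of $RD^*,P,DR$; each is a contraction on $L^2$. On the range of $\Pi$, three operations distinguish $T$ from the continuum Fourier multiplier: cell averaging, the use of the lattice symbol, and cellwise constant extension. Each produces an error $O(\varepsilon|k|)$. Hence
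$$\|(T-T')\Pi\|_{2\to2}\le C\varepsilon^{1/2}.$$

For the remaining wave numbers, averaging $|e^{ik\cdot y}-1|^2$ over $y$ shows that
$$\|(1-\Pi)f\|_2\le C\sup_{|y|\le\varepsilon^{1/2}}\|(\tau_y-1)f\|_2. \tag{14}$$
Both $DR$ and its adjoint satisfy $\|(\tau_y-1)T\|_{2\to2}\le C|y|$ for lattice vectors $y$, and likewise in the primed system. It follows that $\|DR-D'R'\|_{2\to2}\le C\varepsilon^{1/2}$.

Let $X$ be any right-hand portion of the product (9) that contains $DR$. Lattice shifts commute with each $T$, so the product rule and Lemma 1 give $\|(\tau_y-1)X\|_{2\to2}\prec(m|y|)^{1/4}$ for $|y|\le1$. By (14),
$$\|(T-T')X\|_{2\to2}\prec\varepsilon^{1/2}+(m\varepsilon^{1/2})^{1/4}\prec\varepsilon^{1/10}.$$
Replacing the operators in (9) one at a time from the left, we obtain $\|G_i-\tilde G_i\|_{2\to2}\prec\varepsilon^{1/10}$.

By (7), both $G_i$ and $\tilde G_i$ map the unit ball of $L^2$ to functions with $\operatorname{osc}_h\prec h^{1/4}$ for $h\ge\varepsilon$. Equation (12) with $h=\varepsilon^{2/35}$ gives $\|G_i-\tilde G_i\|_{2\to\infty}\prec\varepsilon^{1/70}$. This proves the bound on $G_i-G_i'$.

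*Step 2: the function $u_{j+1}$.* Fix $x$, and let $f_i=G_i(x,\cdot)$. By (10), resampling the cube $Q$ changes $u_{j+1}(x)$ by a sum of terms
$$\int_{\hat Q}f_i\,u_k^Q\,(V-V^Q),\qquad i+k=j.$$
Replace $f_i$ and $u_k^Q$ by their averages $\bar f_Q$ and $\bar u_Q$ over $\hat Q$. We have $\|V-V^Q\|_{L^2(\hat Q)}\prec(\rho/\varepsilon)^{3/2}$. Lemma 1 gives
$$\|f_i\|_2+\|u_k^Q\|_\infty\prec1,\qquad\sum_Q\|f_i-\bar f_Q\|^2_{L^2(\hat Q)}\prec\rho^{1/2},\qquad\operatorname{osc}_{C\rho}u_k^Q\prec(m\rho)^{1/4}.$$
By the Cauchy–Schwarz inequality, the replacement errors have $\ell^2$ norm over $Q$ bounded by
$$\prec(\rho/\varepsilon)^{3/2}(m\rho)^{1/4}\prec\varepsilon^{1/20}.$$
The same holds in the primed system, which is resampled jointly with the unprimed one.

What remains of each term is $\bar f_Q\bar u_Q(S_Q-S_Q^Q)$. Step 1, the hypothesis and the same regularity bounds give
$$\sum_Q\rho^3\bar f_Q^2\prec1,\qquad\Big(\sum_Q\rho^3|\bar f_Q-\bar f_Q'|^2\Big)^{1/2}\prec\varepsilon^{1/70},\qquad\bar u_Q-\bar u_Q'\prec\varepsilon^{1/70}.$$
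Together with (13), these show that the resampling increments of $u_{j+1}(x)-u_{j+1}'(x)$ have $\ell^2$ norm $\prec\varepsilon^{1/70}$. This variable is centered, so (6) applies, with the cubes as the independent elements. Only polynomially many points $x$ need to be considered, and the induction is complete. ∎

From now on fix $\theta\in(0,10^{-6}]$, put $\Theta=\varepsilon^{-\theta}$, and assume $N\le\Theta$. Apply Lemma 3 with the small mass $m=\Theta$, for which $z\simeq\Theta^2$. We have $\psi_k=(e_k+z)\mathcal G\psi_k$ and $\operatorname{tr}\mathcal G^2\le N^3\|\mathcal G\|_{2\to\infty}^2$. Hence, on an event $\Omega$ of overwhelming probability, every level $e_k\le4\Theta$ obeys
$$e_k\ge-2\Theta^2,\qquad k\le\Theta^8,\qquad\|\psi_k\|_\infty\le\Theta^3,\qquad\operatorname{osc}_h\psi_k\le\Theta^3h^{1/4}\quad(h\ge\varepsilon). \tag{15}$$

To compare single eigenstates we must exclude very close levels. The constant in Minami's estimate [18] diverges too rapidly as $\varepsilon\to0$ for this purpose, and the continuum bound of Ref. [19] is only logarithmic in the spacing. We use a concavity argument instead.

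**Lemma 5.** *Let the disorder be Gaussian and let $0<t\le1$.*

*(a) The probability that $\Omega$ holds and two levels in $(-\infty,4\Theta]$ are closer than $t$ is at most $t\,\Theta^{203}$.*

*(b) For $e\le3\Theta$, the probability that $\Omega$ holds and some level lies within $t$ of $e$ is at most $t\,\Theta^{10}$.*

*Proof.* The constant mode of $V$ shifts all levels by an independent normal variable of variance $N^{-3}$. Each $e_k$ therefore has a density bounded by $N^{3/2}$. Summing over $k\le\Theta^8$ proves (b).

For (a), divide the lattice into blocks $B$ with sides of order $\Theta^{-40}$. There are at most $C\Theta^{123}$ of them. Put $\varphi_B=1_B/\|1_B\|_2$ and $\Gamma=\max_B\|\varphi_B\|_\infty\le C\Theta^{60}$. The variable $\zeta=\langle\varphi_B,V\rangle$ is standard normal, with density $p(\zeta)$, and is independent of $V-\zeta\varphi_B$. We condition on the latter.

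The sum $\Sigma_k=e_1+\dots+e_k$ is concave in $\zeta$, with slope in $[0,k\Gamma]$. Thus $-\partial_\zeta^2\Sigma_k$ is a positive measure of mass at most $k\Gamma$. The spectrum is almost surely simple, because its discriminant is a nonzero polynomial in $V$. With $\delta=e_{k+1}-e_k$, second-order perturbation theory gives
$$-\partial_\zeta^2\Sigma_k=2\sum_{i\le k<j}\frac{\langle\varphi_B,\psi_i\psi_j\rangle^2}{e_j-e_i}\ge\frac{2\langle\varphi_B,\psi_k\psi_{k+1}\rangle^2}{\delta}.$$
Consequently,
$$\mathbb E\big[1_{\delta<t}\,\langle\varphi_B,\psi_k\psi_{k+1}\rangle^2\big]\le tk\Gamma. \tag{16}$$

Also, $\delta=\Sigma_{k+1}-2\Sigma_k+\Sigma_{k-1}$, so $p\,\partial_\zeta\delta$ has total variation at most $Ck\Gamma$. Integration by parts gives
$$\int1_{\delta<t}(\partial_\zeta\delta)^2\,p\,d\zeta=-\int\min(\delta,t)\,d(p\,\partial_\zeta\delta)\le Ctk\Gamma, \tag{17}$$
where $\partial_\zeta\delta=\langle\varphi_B,\psi_{k+1}^2-\psi_k^2\rangle$.

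Let $\Psi=(\psi_{k+1}+i\psi_k)^2$. Equations (17) and (16) control its real and imaginary parts, so
$$\mathbb E\big[1_{\delta<t}\,|\langle\varphi_B,\Psi\rangle|^2\big]\le Ctk\Gamma .$$
Since $\|\Psi\|_1=2$, we have $\|\Psi\|_2\ge2N^{-3/2}$. If $\Omega$ holds and $e_{k+1}\le4\Theta$, then by (15) $\Psi$ differs from its block average by at most $CN^{3/2}\Theta^{-4}\le N^{-3/2}$ in $L^2$. In that case
$$\sum_B|\langle\varphi_B,\Psi\rangle|^2\ge N^{-3}.$$
Summing over $B$ and over $k\le\Theta^8$ bounds the probability by $Ct\,\Theta^{3+123+16+60}\le t\,\Theta^{203}$. ∎

*Proof of Theorem 1.* Suppose first that the primed system is Gaussian and that $\varepsilon'\in[\varepsilon/2,\varepsilon]$. Use the coupling of Lemma 4 and the large mass $m=\varepsilon^{-1/400}$. By Lemmas 2–4, with overwhelming probability,
$$|z-z'|\le\Theta m^{-1/2},\qquad\|\mathcal G-\mathcal G'\|_{2\to2}\le\Theta^2m^{-9/2},$$
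and (15) holds in both systems.

The $k$th largest eigenvalue of $\mathcal G$ is $1/(e_k+z)$, and $e_k+z\simeq m^2$ for the levels in (15). The min-max principle gives
$$|e_k-e_k'|\le\Theta^3m^{-1/2}\qquad\text{if }\min(e_k,e_k')\le2\Theta.$$

Apply Lemma 5(a) to the Gaussian system with $t=m^{-1/4}$. Outside an event of probability $\Theta^{203}m^{-1/4}$, the corresponding eigenvalues of $\mathcal G'$ are isolated by gaps of at least $cm^{-17/4}$. The perturbation bound for an isolated eigenvector then gives, for a suitable sign,
$$\|\psi_k\pm\psi_k'\|_2\le C\Theta^2m^{-1/4}.$$
Equations (12) and (15), with $h=m^{-1/7}$, turn this into $\|\psi_k\pm\psi_k'\|_\infty\le C\Theta^3m^{-1/28}$.

Because $\theta\le10^{-6}$, both the total error and the exceptional probability are below
$$m^{-1/30}=\varepsilon^\beta,\qquad\beta=1/12000.$$

For two general systems, insert Gaussian systems with the same $N$ and with $L,2L,4L,\dots,L'$ sites per side, the last ratio being at most two. Glue the couplings of neighboring systems. The errors and the exceptional probabilities are bounded by geometric series with sum $C\varepsilon^\beta\le W^\alpha$. Take $\theta=\theta_0$. A level below $W^{-\theta_0}$ at either end of the chain stays below $2\Theta$ along it, so every comparison applies. This proves (3). ∎

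*Proof of Theorem 2.* For $F=1$, $\ln\hat I_q$ or $\hat I_q$, put $M_F=\mathbb E\sum_{e_k\in J}F(k)$. Consider one link of the chain above.

For every realization there are at most $\varepsilon^{-6}$ levels, and $N^{-3(q-1)}\le\hat I_q\le\varepsilon^{-3(q-1)}$. The event on which (15) fails therefore contributes less than any power of $\varepsilon$.

When (15) holds, the sums are bounded by $\Theta^{Cq}$. Each $F$ is then Lipschitz in $\psi_k$, in the supremum norm, with constant $\Theta^{Cq}$. If the coupling succeeds, the two systems have the same indices $k$ in $J$, unless a Gaussian level lies within $\varepsilon^\beta$ of an endpoint. Lemma 5(b) bounds the probability of that event. Altogether,
$$|M_F-M_F'|\le\Theta^{Cq}\varepsilon^\beta\le\varepsilon^{0.9\beta},$$
provided $\theta=\theta_q$ is small enough.

Summing along the chain shows that the Gaussian values of $M_F$ form a Cauchy sequence as $L\to\infty$ at fixed $(J,N)$. Call the limit $M_F^*$. For every $\mu$, the same summation gives
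$$|M_F-M_F^*|\le C\varepsilon^{0.9\beta}=CW^{1.5\alpha}.$$
Define the starred functions from the $M_F^*$. Under our hypotheses both mean level numbers are at least $1/2$, and $M_{\hat I_q}\ge\mathcal N N^{-3(q-1)}$. Taking quotients and logarithms therefore costs only another factor $\Theta^{Cq}$. After decreasing $\theta_q$ once more, we obtain (4). ∎

The result has three limitations. First, it concerns the joint limit $W\to0$, $N\to\infty$. It does not cover $L\to\infty$ at fixed $W$, or the strong-disorder critical point at the band center. Second, it does not prove that a critical point or its exponents exist, and it gives no values for them. Third, the constants $\alpha$ and $\theta_q$ are very small, so the theorems are asymptotic and provide no error bars at numerically accessible sizes.

In conclusion, at weak disorder near the band edge, the microscopic model enters the levels and wave functions only through the units of length and energy and through the shift (2), up to errors that vanish as a power of $W$. This holds for every disorder distribution with all moments finite, over a range of sizes spanning arbitrarily many decades. In that range the exponent $\nu$, and both the typical and the averaged dimensions $d_q$, are universal whenever they exist.

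---

[1] E. Abrahams, P. W. Anderson, D. C. Licciardello, T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[2] J. Brndiar, P. Markoš, arXiv:cond-mat/0606056.

[3] K. Slevin, T. Ohtsuki, Phys. Rev. Lett. **82**, 382 (1999); New J. Phys. **16**, 015012 (2014).

[4] A. Rodriguez, L. J. Vasquez, K. Slevin, R. A. Römer, Phys. Rev. B **84**, 134209 (2011).

[5] L. Ujfalusi, I. Varga, Phys. Rev. B **91**, 184206 (2015).

[6] A. Elgart, Duke Math. J. **146**, 331 (2009).

[7] OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math.

[8] F. Yang, J. Yin, arXiv:2612.36895.

[9] E. N. Economou, C. M. Soukoulis, M. H. Cohen, A. D. Zdetsis, Phys. Rev. B **31**, 6172 (1985); C. M. Soukoulis, M. H. Cohen, E. N. Economou, A. D. Zdetsis, J. Non-Cryst. Solids **77–78**, 47 (1985).

[10] K. Chouk, J. Gairing, N. Perkowski, arXiv:1609.02471.

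[11] C. Labbé, J. Funct. Anal. **277**, 3187 (2019).

[12] D. Erhard, M. Hairer, arXiv:2103.13479.

[13] S. Boucheron, O. Bousquet, G. Lugosi, P. Massart, Ann. Probab. **33**, 514 (2005).

[14] S. G. Bobkov, Probab. Theory Relat. Fields **170**, 229 (2018).

[15] M. Filoche, S. Mayboroda, Proc. Natl. Acad. Sci. USA **109**, 14761 (2012); D. N. Arnold, G. David, D. Jerison, S. Mayboroda, M. Filoche, Phys. Rev. Lett. **116**, 056602 (2016).

[16] P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis, Invent. Math. **237**, 1469 (2024); M. Hairer, R. Steele, Arch. Ration. Mech. Anal. **248**, 9 (2024).

[17] G. F. Lawler, V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).

[18] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[19] A. Dietlein, A. Elgart, J. Eur. Math. Soc. **23**, 1257 (2021).
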